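\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\oc}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dist}{\operatorname{dist}}

\title{Phase Response Curves and invariant curves at the isochron tangency: the breakdown threshold and the optimal relaxation time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

P\'erez-Cervera, M-Seara and Huguet proved that the Phase Response Curve (PRC) of an oscillator can be read from an invariant curve of a stroboscopic map. They require that the phase transition curve has minimal slope $m>0$ and that the relaxation time is long enough. We continue their theorem through a generic isochron tangency, where $m$ vanishes, in any dimension. Let $\e$ be the contraction accumulated during the relaxation. For phase-locked forcing the curve survives the tangency. Otherwise we locate its breakdown to all orders in $\e$: on one side of the threshold the attractor is a $C^1$ curve, and on the other no invariant Jordan curve has irrational rotation number. To first order the threshold is $m=\kappa\e+\oc(\e^2)$, with $\kappa$ explicit. It follows that the conclusion of their theorem holds as soon as $m\ge C\e$, whereas normal hyperbolicity requires $m^2\gtrsim\e$. For planar oscillators we determine the optimal relaxation time up to one period.

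\section{Introduction}

A stimulus advances or delays a stable oscillator, and the PRC records this shift as a function of the phase at which the stimulus arrives. In \cite{PSH} the stimulus is repeated after a relaxation time $\tau$. The main result there, Theorem 3.2, gives an invariant curve of the resulting stroboscopic map. Its internal dynamics reproduces the PRC up to an error of order $\e=e^{-\lambda\tau}$, where $-\lambda$ is the leading Floquet exponent. The proof needs the minimal slope $m$ of the phase transition curve to be positive, and $\tau$ to be large depending on $m$. As the amplitude grows, the displaced cycle becomes tangent to an isochron and $m$ reaches zero. The computations in \cite{PSH} indicate that the curve breaks down near this tangency.

Much is known away from the tangency. For $m>0$, the annulus principle and the invariant manifold theorems \cite{SST,NS} give a smooth curve when $m^2\ge C\e$. Sharp conditions of this kind for dissipative twist maps were obtained by Huang, Li and Wang \cite{HLW} and by Kong, Massetti and Wang \cite{KMW}. Zhang and Zhou \cite{ZZ} bound from both sides the parameter at which an invariant graph of a dissipative standard map is lost. For a fixed $m<0$, destruction of the curve and chaos were studied in \cite{AS,NPT,WY}, and nonsmooth curves inside resonances in \cite{ACHM,AS}.

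The transition takes place at $m=\oc(\e)$, and is less well understood. It has been described by renormalization \cite{ORSS} and, numerically, as a collision of invariant bundles \cite{CF}. Gaidashev and Yampolsky \cite{GY} constructed critical curves of analytic planar maps for rotation numbers of periodic type.

In this paper we locate the transition for smooth systems, in every dimension and for all irrational rotation numbers at once. Theorem~\ref{thm:main} shows that it is governed by the local monotonicity of the response to a \emph{train} of stimuli. Longer trains give the threshold to higher order in $\e$. The non-existence statement covers all Jordan curves, whether or not they are graphs. As a consequence, Theorem~\ref{thm:time} gives the conclusion of \cite{PSH} under the condition $m\ge C\e$. In the plane, this halves the relaxation time needed by any theorem that produces a $C^1$ curve, and in general it cannot be improved.

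The existence proof is a graph transform. For non-existence we remove a small fold from the map and compare the two maps by means of a partial order. This adapts to invertible maps of $\R^n$ a familiar argument for circle endomorphisms, which combines monotone upper and lower maps with Denjoy's theorem \cite{NPT,Boy}.

Section~\ref{sec:form} fixes the setting and Section~\ref{sec:main} contains the main theorem and its proof. In Section~\ref{sec:comp} we compute the threshold and the optimal relaxation time. Section~\ref{sec:ex} gives examples, and Section~\ref{sec:disc} discusses what remains open.

\section{Mathematical Formalism}\label{sec:form}

Consider a $C^\infty$ system
\[
\dot z=X(z)+A\,p(t,z;A),\qquad z\in\R^n,
\]
where $p$ vanishes for $t\notin[0,T_{pert}]$. The flow $\phi_0$ of $X$ has a hyperbolic attracting cycle $\Gamma_0$ of period $T$, parameterized by its phase through $K_0:\T=\R/\mathbb Z\to\R^n$. Let $\Theta$ be the asymptotic phase, which is smooth on the basin of $\Gamma_0$ \cite{Guc}. Let $P_A$ be the flow map from time $0$ to time $T_{pert}$. We only use that $P_A$ is a smooth family of embeddings with $P_0=\phi_0(T_{pert};\cdot)$, so instantaneous kicks are allowed. The stroboscopic map is
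\[
F=\phi_0(\tau;\cdot)\circ P_A .
\]
As in \cite{PSH}, we assume:
\begin{itemize}
\item[\textbf{H1}] $P_A(\Gamma_0)$ lies in the basin of $\Gamma_0$.
\end{itemize}
The phase transition curve is $g=g_A=\Theta\circ P_A\circ K_0$. We put
\[
m=m(A)=\min g',\qquad m_-=\max(-m,0),\qquad \omega=\tau/T \bmod 1,\qquad f=g+\omega .
\]
Thus $f=f_0+PRC(\cdot,A)$, where $f_0(\theta)=\theta+(T_{pert}+\tau)/T$.

Let $e^{-\lambda T}$ be the largest modulus of a nontrivial Floquet multiplier, and let $j+1$ be the size of the largest Jordan block with that modulus. Set $\e=\tau^je^{-\lambda\tau}$. Take coordinates $(\theta,\sigma)\in\T\times\R^{n-1}$ on a small closed tubular neighbourhood $\cN$ of $\Gamma_0=\{\sigma=0\}$, with $\theta=\Theta$.

\begin{lemma}
Let \textbf{H1} hold on a compact set of amplitudes. For $\cN$ small and $\tau$ large,
\[
F(\theta,\sigma)=\big(G(\theta,\sigma)+\omega,\ \e S(\theta,\sigma)\big).
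\]
Here $G$ is independent of $\tau$, while $S$ and each of its derivatives in $(\theta,\sigma,A)$ are bounded uniformly in $\tau$.
\end{lemma}

\begin{proof}
The first component is $\Theta\circ P_A+\tau/T$. After a fixed time, the flow carries $P_A(\cN)$ as close to $\Gamma_0$ as we wish. There, on a double cover, a linear Floquet change of $\sigma$ gives $\dot y=M_0y+\oc(|y|^2)$, with $\|e^{M_0t}\|\le C(1+t)^je^{-\lambda t}$. By Gronwall's inequality and induction on the order, $y(t)$ and its derivatives with respect to the initial data are $\oc(e^{-2\lambda t/3})$. The nonlinear term and its derivatives are then $\oc(e^{-4\lambda t/3})$. Variation of constants gives the bound $\oc(t^je^{-\lambda t})$.
\end{proof}

Write $a=S(\cdot,0)$ and $h=\partial_\sigma G(\cdot,0)$, a vector and a covector. If $n=2$ we choose $\sigma$ so that $\dot\sigma=-\lambda\sigma$, as in \cite{PSH}. Then $S$ is independent of $\tau$, and $a$ is the Amplitude Response Curve (ARC).

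In the variable $s=\sigma/\e$, the map $F$ sends $\cN$ into $\cA=\T\times\{|s|\le R\}$ for a fixed $R>\sup|S|$. On $\cA$,
\begin{equation}\label{eq:F}
F(\theta,s)=\big(f(\theta)+\e h(\theta)s+\oc(\e^2),\ a(\theta)+\oc(\e)\big),
\end{equation}
with remainders estimated in any fixed $C^k$ norm. The attractor is $\Lambda=\bigcap_{k\ge0}F^k(\cA)$.

\begin{definition}
An \emph{invariant curve} is a Jordan curve $\Gamma\subset\cN$, homotopic to $\Gamma_0$ in $\cN$, with $F(\Gamma)=\Gamma$. We say that $F$ has \emph{property $\mathbf P(E)$} if $\Lambda$ is an invariant curve and there are homeomorphisms $K_A:\T\to\Lambda$ and $f_A:\T\to\T$ with
\[
F\circ K_A=K_A\circ f_A,\qquad |K_A-K_0|\le E,\qquad |PRC(\cdot,A)-(f_A-f_0)|\le E .
\]
\end{definition}

In that case $\Lambda$ is the only invariant curve. Up to a constant factor, the last estimate follows from the previous one, by applying $\Theta$ to the invariance equation. Property $\mathbf P(CA\e)$ contains the conclusion of \cite[Theorem 3.2]{PSH}, with the factor $\tau^j$ accounting for Jordan blocks.

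We use the same letter for a map and its lift. Continuous nondecreasing lifts $\varphi$ of degree one have a rotation number $\rho(\varphi)$. It is continuous and monotone in $\varphi$, and $|\varphi^k(y)-y-k\rho(\varphi)|\le1$.

\section{The invariant curve at the isochron tangency. Theoretical results.}\label{sec:main}

We replace the monotonicity hypothesis of \cite{PSH} by the generic way in which it first fails, at an amplitude $A^*$.
\begin{itemize}
\item[\textbf{H2$^*$}] The map $g_*=g_{A^*}$ has degree one, $g_*'\ge0$ vanishes at exactly one point $c$, and $g_*'''(c)>0$.
\end{itemize}
The maps $\psi_\omega=g_*+\omega$ are homeomorphisms. Define
\begin{align*}
\cB&=\{\omega\in\T:\ \rho(\psi_\omega)\text{ is not locally constant at }\omega\},\\
\cR_N&=\{\omega\in\T:\ c\text{ is periodic for }\psi_\omega\text{ with period at most }2N+1\}.
\end{align*}
The set $\cB$ is compact, and its complement is the set of phase-locked parameters. The set $\cR_N$ is finite. It is disjoint from $\cB$, because a cycle through $c$ is attracting and persists.

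The phase transition curve of a train of $k$ stimuli is $g^{[k]}=\Theta\circ F^k\circ K_0=f^k+\oc(\e)$. If $\omega\notin\cR_N$, the derivative of $\psi_\omega^{2N+1}$ has a nondegenerate minimum, with value zero, at $\psi_\omega^{-N}(c)$. So for $A$ near $A^*$ and $\tau$ large we can define
\[
m_N=\text{the value of the local minimum of }(g^{[2N+1]})'\text{ near }\psi_\omega^{-N}(c).
\]

\begin{theorem}\label{thm:main}
Assume \textbf{H1} and \textbf{H2$^*$} at $A^*$. Given $N\ge1$ and $\delta>0$, there are $C,\tau_0$ and a neighbourhood $U$ of $A^*$ such that the following holds for all $A\in U$ and $\tau\ge\tau_0$.
\begin{itemize}
\item[(a)] If $\dist(\omega,\cR_N)\ge\delta$ and $m_N\ge\e^{N/2}$, then $F$ has property $\mathbf P(C\e)$, and $K_A$ is a $C^1$ embedding.
\item[(b)] If $\dist(\omega,\cR_N)\ge\delta$ and $m_N\le-\e^{N/2}$, then $F$ has no invariant curve with irrational rotation number.

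Suppose moreover that $\omega\in\cB$ and that these two inequalities hold for all relaxation times in $[\tau-\delta,\tau+\delta]$. Then, on an open subinterval, $F$ has no invariant curve at all and $F|_\Lambda$ has positive topological entropy.
\item[(c)] If $\dist(\omega,\cB)\ge\delta$, then $F$ has property $\mathbf P\big(C(\e+m_-^{3/2})\big)$, whatever the signs of $m$ and $m_N$.
\end{itemize}
\end{theorem}

For small $\delta$, every $\omega$ satisfies at least one of the two distance conditions.

\subsection{Proof of Theorem~\ref{thm:main}}

By compactness it suffices to work with $\omega$ in a small neighbourhood of a fixed $\omega_0$. We write $\psi=\psi_{\omega_0}$ and $c_l=\psi^l(c)$. Constants $C$ are independent of $A$ and $\tau$, and $o(1)$ refers to the limit $(A,\e)\to(A^*,0)$.

\subsubsection{The case $m_N>0$}

Let $\omega_0\notin\cR_N$. Choose small open intervals $I_l\ni c_l$, for $-N\le l\le N+1$, with disjoint closures, such that $g_*'''>0$ on $\overline{I_0}$ and
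\begin{equation}\label{eq:tower}
\psi^{-1}(\overline{I_l})\subset I_{l-1}\quad(-N<l\le0),\qquad
\psi(\overline{I_l})\subset I_{l+1}\quad(0\le l\le N).
\end{equation}
The corresponding inclusions hold for any map of $\cA$ whose first component is uniformly close to $\psi$.

We first adapt the phase coordinate. Over a neighbourhood of $\overline{I_l}$, for $1\le l\le N$, put
\[
x=f^{-(N+1-l)}\circ\theta\circ F^{N+1-l},
\]
using the local inverse. These intervals avoid $c$, so $x=\theta+\oc(\e)$ in each $C^k$ norm. Using cut-off functions, extend $x$ so that it equals $\theta$ outside slightly larger neighbourhoods, in particular over the other $I_l$. In the coordinates $(x,s)$,
\begin{equation}\label{eq:Fx}
F(x,s)=\big(f(x)+\oc(\e),\ a(x)+\oc(\e)\big),
\end{equation}
and the first component is \emph{exactly} $f(x)$ near $\overline{I_1},\dots,\overline{I_N}$.

For $-N\le l\le0$, the curve $F^{N+l}(\Gamma_0)$ is, near $\overline{I_l}$, the graph of a function $\zeta_l$ with uniformly bounded derivatives. Here $\zeta_{-N}=0$. Each step from $I_{l-1}$ to $I_l$ multiplies the vertical distance to these graphs by at most $C\e$. Hence
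\begin{equation}\label{eq:thin}
|s-\zeta_0(x)|\le C\e^N\qquad\text{if }(x,s)\in F^N(\cA)\text{ and }x\in I_0 .
\end{equation}
Let $\Psi(x)$ be the first component of $F(x,\zeta_0(x))$, and let $\nu=\min_{I_0}\Psi'$. Then $\Psi=f+\oc(\e)$, so $\Psi'$ is convex and $\nu=m+\oc(\e)$. Near $c_{-N}$ we have $g^{[2N+1]}=f^N\circ\Psi\circ g^{[N]}$. The two outer maps have derivatives between $1/C$ and $C$. Therefore $\nu$ and $m_N$ have the same sign and comparable size.

We shall also need modified maps
\[
\hat F(x,s)=F(x,s)+(b(x),0),
\]
where $b$ is smooth, supported in $I_0$, and $\sup|b|=o(1)$. They too satisfy \eqref{eq:thin}.

Let $M$ be a large constant and $L=M^{N+1}$. A triple $(x,s,u)$, made of a point of $\cA$ and a slope $u\in\R^{n-1}$, is \emph{admissible} if
\[
\begin{aligned}
|s-\zeta_l(x)|+|u-\zeta_l'(x)|&\le L(M\e)^{N+l}&&\text{when }x\in I_l,\ -N<l\le0,\\
|u|&\le L(M\e)^{l-N-1}&&\text{when }x\in\overline{I_l},\ 1\le l\le N,\\
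|u|&\le L&&\text{otherwise.}
\end{aligned}
\]
A Lipschitz graph over an interval is admissible if $(x,s(x),s'(x))$ is admissible almost everywhere. On the universal cover, write $z\preceq w$ if $z=w$ or some admissible graph has left endpoint $z$ and right endpoint $w$. This relation is transitive and implies $x(z)\le x(w)$.

\begin{lemma}\label{lem:graph}
Suppose that $\Psi'+b'\ge\e^N$ on $I_0$. For $M$ large and then $\e$ small:
\begin{itemize}
\item[(i)] $\hat F$ preserves $\preceq$.
\item[(ii)] The set $\hat\Gamma=\bigcap_k\hat F^k(\cA)$ is an admissible $C^1$ graph $\hat z(x)=(x,\hat s(x))$, $x\in\T$.
\item[(iii)] The induced map $\hat f=f+b+\oc(\e)$ is a $C^1$ diffeomorphism, and $\log\hat f'$ has bounded variation.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\hat F(x,s)=(\bar x,\bar s)$, and write the image of the tangent vector $(1,u)$ as $D\cdot(1,\bar u)$. We show that for an admissible triple $D>0$ and $(\bar x,\bar s,\bar u)$ is admissible. In this part $C$ is independent of $M$. By \eqref{eq:Fx}, every derivative of $\hat F$ that involves $s$ is $\oc(\e)$.

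Let $x\in I_0$. At $(x,\zeta_0(x),\zeta_0'(x))$ we have $D=\Psi'+b'$. So in general
\[
D\ge\e^N-C\e L(M\e)^N\ge\e^N/2 .
\]
Thus $|\bar u|\le C\e^{-N}\le M\e^{-N}$, as required at $\bar x\in I_1$.

Let $x\in\overline{I_l}$ with $1\le l\le N$. Then $D=f'(x)\ge1/C$ and
\[
|\bar u|\le C(1+\e|u|)\le M^{l+1}\e^{l-N},
\]
as required at $\bar x\in I_{l+1}$.

For all other $x$ we have $|u|\le L$, so $D\ge1/C$ and $|\bar u|\le C$. This suffices unless $\bar x\in I_l$ with $-N<l\le0$. In that case $x\in I_{l-1}$, and we compare with the triple $(x,\zeta_{l-1}(x),\zeta_{l-1}'(x))$, whose image is tangent to the graph of $\zeta_l$. Changing first $u$ and then $s$ gives
\[
|\bar s-\zeta_l(\bar x)|+|\bar u-\zeta_l'(\bar x)|\le C\e\big(|s-\zeta_{l-1}(x)|+|u-\zeta_{l-1}'(x)|\big).
\]
If $l-1=-N$, the last bracket is at most $R+L\le2L$. In every case the required bound follows when $M\ge2C$.

(ii) The admissible graphs over $\T$ form a convex set which is compact in the uniform norm. It is nonempty, since we can interpolate between the $\zeta_l$. By (i), $\hat F$ acts continuously on this set. Schauder's theorem gives an invariant graph $\hat s$, and the induced map $\hat f$ is bi-Lipschitz.

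Let $d(z)=|s-\hat s(x)|$. The images of $z$ and $\hat z(x)$ differ by $\oc(\e d(z))$, so always $d(\hat Fz)\le C\e^{1-N}d(z)$. If $\dist(x,I_0)>\sqrt\e$, this improves to $d(\hat Fz)\le C\e d(z)$. Indeed, either $\bar x$ does not depend on $s$, or, by the third case of (i), $\hat s$ has bounded slope within distance $\sqrt\e/C$ of $\hat f(x)$. By \eqref{eq:tower}, visits to the $\sqrt\e$-neighbourhood of $I_0$ are at least $2N+2$ steps apart. So $\hat F^{2N+2}$ contracts $d$ uniformly, and $\hat\Gamma$ is the graph of $\hat s$.

At a fixed base point, the admissible slopes form a convex set. On it, the map $u\mapsto\bar u$ has derivative
\[
(\partial_s\bar s-\bar u\,\partial_s\bar x)/D .
\]
This is $\oc(\e^{1-2N})$ over $I_0$ and $\oc(\e)$ elsewhere. Over $2N+2$ steps, slopes are therefore contracted by a factor $C\e^2\le1/4$.

Let $Z(x)$ be the set of limits of difference quotients of $\hat s$ between two points tending to $x$. Its elements are admissible, and $u\mapsto\bar u$ maps $Z(x)$ onto $Z(\hat f(x))$. The contraction forces $\sup_x\operatorname{diam}Z(x)=0$. Hence $\hat s$ is $C^1$.

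(iii) Put $\varphi=\hat f^{2N+2}$. The same contraction and uniform continuity give
\[
|\hat s'(\varphi(x))-\hat s'(\varphi(y))|\le\tfrac12|\hat s'(x)-\hat s'(y)|+C'|x-y|
\]
for nearby $x,y$. After enlarging $C'$, which may depend on $\hat F$, this holds for all $x,y$. Let $V_k<\infty$ be the supremum of the variation of $\hat s'$ over cyclic partitions with $k$ points. As $\varphi$ preserves cyclic order, $V_k\le V_k/2+C'$. So $\hat s'$ has bounded variation. The same then holds for the positive continuous function $\hat f'=D$ and for its logarithm.
\end{proof}

\begin{remark}\label{rem:classical}
If $b$ is fixed and $g'+b'\ge1/C$ on $\T$, the same proof works with $x=\theta$ and no intervals $I_l$. The attractor is then a $C^1$ graph with $|\hat s'|\le C$. This is the classical situation, treated in \cite{PSH}.
\end{remark}

\noindent\textbf{End of the proof of Theorem~\ref{thm:main}(a).}
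We have $\nu\ge\e^{N/2}/C\ge\e^N$. Apply Lemma~\ref{lem:graph} with $b=0$, and take $K_A=\hat z$. Since $\theta=x+\oc(\e)$ and $\sigma=\e s$, we get $K_A=K_0+\oc(\e)$. \qed

\subsubsection{The case $m_N<0$}

We now choose $b$ so as to remove the fold of $\Psi$. For later use we include a parameter $\beta\ge0$; in the proof of (b) it is zero. Put $\mu=\beta-\nu$ and assume
\begin{equation}\label{eq:mu}
\e^{N/2}/C\le\mu=o(1),\qquad \beta\le2\mu .
\end{equation}
Let $x_0$ be the minimum point of $\Psi'$, and let $r=(2\mu/\Psi'''(x_0))^{1/2}$. On $J=[x_0-3r,x_0+3r]$ use the variable $v=(x-x_0)/r$. With $Q(v)=v^3/3-v$, Taylor's formula gives
\[
\Psi'=\beta+\mu\big(Q'(v)+o(1)\big)\quad\text{on }J .
\]
Fix a smooth odd function $\hat Q$ with
\[
\hat Q'\ge1/10,\qquad \hat Q\ge Q\ \text{ for }v\ge0,\qquad \hat Q=Q\ \text{ for }|v|\ge1.9 .
\]
For instance, on $v\ge0$ round off from above the corner of $\max(Q(v),v/10)$ at $v=\sqrt{3.3}$. Note that
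\begin{equation}\label{eq:gap}
|\hat Q(v)|\le Q(1.9)<2/5\quad\text{for }|v|\le1.9,\qquad Q(\mp1)=\pm2/3 .
\end{equation}
Set $b=\mu r(\hat Q-Q)(v)$. Then $\Psi'+b'\ge\mu/20$ on $J$, and by convexity of $\Psi'$ on all of $I_0$. Hence Lemma~\ref{lem:graph} applies.

Let $z\in F^N(\cA)\cup\hat\Gamma$ lie over a given lift of $J$, with coordinate $v$. We give $Fz$ the \emph{level} $Q(v)+\beta v/\mu$, and $\hat Fz$ the level $\hat Q(v)+\beta v/\mu$.

\begin{lemma}\label{lem:level}
Let $w,w'$ be two such images. If the level of $w'$ exceeds that of $w$ by at least $1/5$, then $w\preceq w'$. Moreover, for every $z\in\cA$ we have $\hat Fz\preceq Fz$ if $b(x(z))\le0$, and $Fz\preceq\hat Fz$ if $b(x(z))\ge0$.
\end{lemma}

\begin{proof}
By \eqref{eq:mu}, $\e^{N+1}=o(\mu r)$. So, by \eqref{eq:thin}, an image of level $\ell$ has coordinates
\begin{equation}\label{eq:level}
\big(\Psi(x_0)+\mu r(\ell+o(1)),\ s_1+\oc(r)\big),
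\end{equation}
where $s_1$ is the same for all images. The segment from $w$ to $w'$ thus points to the right, lies over $I_1$, and has slope at most $C/\mu\le\e^{-N}$. So it is admissible. The last assertion holds because horizontal segments over $I_1$ are admissible.
\end{proof}

The \emph{width} of an arc in the universal cover of $\cA$ is the length of its $\theta$-projection. We say that $F$ is \emph{stretching} if, for some $k_0$, the width of $F^k(\alpha)$ tends to infinity with $k$, uniformly over the arcs $\alpha$ of width at least $5$ in the lift of $F^{k_0}(\cA)$.

\begin{lemma}\label{lem:stretch}
If $g$ has degree one and $F$ is stretching, then $F$ has no invariant curve and $F|_\Lambda$ has positive topological entropy.
\end{lemma}

\begin{proof}
On an invariant curve $F$ acts as a circle homeomorphism. The iterates of a lifted subarc then have bounded width, which is impossible.

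Choose $k$ so that all the arcs $F^k(\alpha)$ have width at least $11$. Each contains two subarcs of width $5$ whose projections are at distance $1$. Start with one arc $\alpha$ and iterate $i$ times. We obtain $2^i$ points of $\alpha$, any two of which are at lifted distance at least $1$ at some time up to $ik$.

Choose $\eta<1/2$ so that points at distance at most $\eta$ have images at distance less than $1/2$. A fixed proportion of our points lie in one set of diameter $\eta$. For any two of these, the lifted distance lies in $(\eta,1/2)$ at some time up to $ik$, so they are $\eta$-separated in $\cA$. The entropy is therefore at least $(\log2)/k$. It is carried by $\Lambda$, which contains the nonwandering set.
\end{proof}

Let $\chi$ be a circle homeomorphism, of fixed shape in the variable $v$, with $\chi(x)>x$ for $0<v<1$ and $\chi(x)=x$ elsewhere.

\begin{lemma}\label{lem:front}
Let $\beta=0$, and let $\alpha$ be an arc of width at least $5$ in the lift of $F^N(\cA)$. There are $y^-$ and $y^+\ge y^-+1$ such that, for all $k\ge0$,
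\[
x(F^k\alpha)\supset[y_k^-,y_k^+],\qquad\text{where}\quad y_k^-=\hat f^k(y^-),\quad y_k^+=(\hat f\circ\chi)^k(y^+).
\]
\end{lemma}

\begin{proof}
We show by induction that $F^k\alpha$ contains points $w_\pm$ with
\[
w_-\preceq\hat z(y_k^-),\qquad \hat z(y_k^+)\preceq w_+ .
\]
This gives the inclusion, by connectedness. The inequality $y_k^+\ge y_k^-+1$ is preserved automatically.

The interval $x(\alpha)$ contains three consecutive lifts of $\overline{I_1}$. Take $w_-$ over the left endpoint of the first, and let $y^-$ be its right endpoint. Take $w_+$ over the right endpoint of the third, and let $y^+$ be its left endpoint. The two straight segments involved are admissible, which settles $k=0$.

For the inductive step on the right we use Lemma~\ref{lem:level} and \eqref{eq:gap}. Suppose first that $y_k^+$ lies in a lift of $J$, with $0\le v\le1$. Then $F^k\alpha$ contains a point $w$ over the same lift with $v=-1$, and
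\[
\hat z(y_{k+1}^+)=\hat F\hat z(\chi(y_k^+))\preceq Fw .
\]
Otherwise $\chi(y_k^+)=y_k^+$, so $\hat z(y_{k+1}^+)\preceq\hat Fw_+$. If $b(x(w_+))\le0$, then $\hat Fw_+\preceq Fw_+$ and we are done. If $b(x(w_+))>0$, then $w_+$ has $0<v<1.9$. Again $F^k\alpha$ contains a point $w$ over the same lift with $v=-1$, and $\hat Fw_+\preceq Fw$.

On the left, $\hat Fw_-\preceq\hat z(y_{k+1}^-)$. If $b(x(w_-))\ge0$, then $Fw_-\preceq\hat Fw_-$. Otherwise $w_-$ has $-1.9<v<0$, and a point $w\in F^k\alpha$ over the same lift with $v=1$ satisfies $Fw\preceq\hat Fw_-$.
\end{proof}

\noindent\textbf{End of the proof of Theorem~\ref{thm:main}(b).}
Condition \eqref{eq:mu} holds with $\beta=0$. Put $\rho^-=\rho(\hat f)$ and $\rho^+=\rho(\hat f\circ\chi)\ge\rho^-$. By Lemma~\ref{lem:front}, $F$ is stretching if $\rho^+>\rho^-$. The same lemma, applied to a subarc, shows that the rotation number of any invariant curve equals both $\rho^-$ and $\rho^+$.

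We claim that $\rho^+>\rho^-$ if $\rho^-$ is irrational. Denjoy's theorem \cite[Chapter I]{MS} states that a $C^1$ circle diffeomorphism with irrational rotation number, whose derivative has logarithm of bounded variation, is conjugate to a rotation. It applies to $\hat f$ by Lemma~\ref{lem:graph}(iii). In the conjugating coordinate,
\[
\hat f\circ\chi(y)=y+\rho^-+\gamma(y),\qquad \gamma\ge0,\quad\gamma\not\equiv0 .
\]
If $\rho^+=\rho^-$, then $\gamma$ has integral zero for an invariant probability measure of $\hat f\circ\chi$. This measure is supported in $\{\gamma=0\}$, so it is invariant under the irrational rotation. It then has full support, a contradiction. This proves the claim and the first assertion.

For the second assertion we may take $\omega_0\in\cB$. We may also assume that, as the relaxation time runs through a subinterval of $[\tau-\delta,\tau+\delta]$, $\omega$ sweeps a small fixed interval $[\omega_0-\delta',\omega_0+\delta']$. The maps $\hat F$ and $\chi$ vary continuously. So does $\hat s$: these graphs are locally equi-Lipschitz, and any limit of them is invariant, hence equal to the attractor of the limit map. Thus $\rho^\pm$ are continuous.

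Now $\hat f=\psi_\omega+o(1)$ and $\rho(\psi_{\omega_0-\delta'})<\rho(\psi_{\omega_0+\delta'})$. So $\rho^-$ takes an irrational value. Near such a parameter $\rho^+>\rho^-$, and Lemma~\ref{lem:stretch} applies. \qed

\subsubsection{The phase-locked case}

Let $\omega_0\notin\cB$. Then $\rho(\psi)=p/q$ is rational. The function $\psi^q-p-\mathrm{id}$ takes both signs, since otherwise a small change of $\omega$ would remove all its zeros. We distinguish two cases.

\medskip
\noindent\textbf{The point $c$ is not periodic.}
A nonperiodic point of $\psi$ is an endpoint of an interval that $\psi^q-p$ maps into its interior. So it is not chain recurrent. Take $N=2$, and take $I_1$ so small that sufficiently fine pseudo-orbits of $\psi$ meet $\overline{I_1}$ at most once. Then orbits of $F$ or $\hat F$ lie over $\overline{I_1}$ at most once, and never lie over $I_0$ afterwards.

If $\nu\ge\e$, Lemma~\ref{lem:graph} with $b=0$ gives the result. Otherwise take $\beta=2\e$. Then \eqref{eq:mu} holds, and $\mu\le C(\e+m_-)$. Construct $\hat F$ as above. The intervals $J_k=\hat f^k(J)$, $k\in\mathbb Z$, are pairwise disjoint in $\T$. Define
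\[
K(\hat f^k(y))=F^k(\hat z(y))\quad(y\in J,\ k\ge1),\qquad K=\hat z\quad\text{outside }\bigcup_{k\ge1}J_k .
\]
Then $F\circ K=K\circ\hat f$, and $K=\hat z$ at the endpoints of each $J_k$.

Write $J=[y_-,y_+]$. For $y\in J$ we have
\[
\hat F\hat z(y_-)\preceq F\hat z(y)\preceq\hat F\hat z(y_+).
\]
For $|v|\le2$ this follows from Lemma~\ref{lem:level}, as $|Q(v)|\le2/3$ and $\hat Q(\pm3)=\pm6$. For $|v|\ge2$ it holds because $b=0$. From then on $F$ and $\hat F$ agree along these orbits, so the order persists. Thus $x(K(J_k))\subset J_k$, and $|K-\hat z|\le C\e^{-2}|J_k|$ on $J_k$. Since $|J_k|\to0$, the map $K$ is continuous.

For each $y$ we have $K(\hat f^{-k}(y))=\hat z(\hat f^{-k}(y))$ for all large $k$. Since $F$ is injective, so is $K$. A backward orbit in $\Lambda$ lies over $I_0$ at most once. Its remote past is then a backward orbit of $\hat F$, so it lies in $\hat\Gamma$, and eventually in the part where $K=\hat z$. Therefore $\Lambda=K(\T)$.

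It remains to bound $|x(K(y))-y|\le\sup_{k\ge1}|J_k|$. By \eqref{eq:level}, $|J_1|\le C\mu^{3/2}$. The intervals $Y_k=\hat f^k(I_1)$, $k\ge0$, are disjoint and avoid $I_0$. On $Y_0$ and $Y_1$ we have $\hat f=f$. For $k\ge2$, the estimates in the proof of Lemma~\ref{lem:graph}(i) give $|\hat s'|\le L$ and $\hat f'\ge1/C$ on $Y_k$. So the oscillation $o_k$ of $\hat s'$ on $Y_k$ satisfies
\[
o_{k+1}\le C\e\,o_k+C|Y_k|,\qquad \operatorname{osc}_{Y_k}\log\hat f'\le C(|Y_k|+o_k)\qquad(k\ge2).
\]
As $\sum|Y_k|\le1$, the distortion of $\hat f^k$ on $I_1$ is bounded independently of $k$, $A$ and $\tau$. Hence $|J_k|\le C|J_1|\le C\mu^{3/2}$ for $k\ge1$, and $K_A=K$ has the required accuracy.

\medskip
\noindent\textbf{The point $c$ is periodic.}
Let $q$ be its period, and use $x=\theta$. Choose disjoint closed intervals $V_l$ around $c_l$, with $l$ taken modulo $q$, such that
\[
\psi(V_l)\subset\operatorname{int}V_{l+1},\qquad \prod_l\sup_{V_l}|g_*'|<1 .
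\]
Fix $b$ supported in $V_0$ with $g_*'+b'>0$, so small that $\psi+b$ has the same two properties. A small positive multiple of a function with positive derivative at $c$ will do. Remark~\ref{rem:classical} gives $\hat z$ and $\hat f$.

Let $V=\bigcup V_l$, and let $\mathcal V$ be the part of $\cA$ over $V$. In the norm $\max(|\Delta\theta|,\sqrt\e|\Delta s|)$ we have $\|DF\|\le|g'|+\oc(\sqrt\e)$. So $\mathcal V$ is forward invariant and uniformly attracted to a single cycle of $F$. In the same way, $V$ is attracted to a single cycle of $\hat f$.

Let $K$ send the cycle of $\hat f$ to that of $F$, respecting the indices $l$. For any other $y$, put
\[
K(y)=F^k\big(\hat z(\hat f^{-k}(y))\big),\qquad\text{where $k\ge0$ is such that }\hat f^{-k}(y)\notin V .
\]
This does not depend on $k$, because $\T\setminus V$ is backward invariant and $F=\hat F$ over it. We have $F\circ K=K\circ\hat f$ and $\theta(K(V_l))\subset V_l$. The map $K$ is continuous off the cycle by its definition, and on the cycle by uniform attraction. It is injective because $F$ is. A backward orbit in $\Lambda$ either stays in $\mathcal V$, and is then the cycle, or has its remote past in $\hat\Gamma\setminus\mathcal V$. So $\Lambda=K(\T)$.

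Write $\vartheta=\theta\circ K$. This is the identity outside $\hat f(V)$. Let
\[
B_l=\sup\{\vartheta(y)-\vartheta(y'):\ y\le y'\text{ in }V_l\}.
\]
To compute $B_{l+1}$ it suffices to use pairs in $\hat f(V_l)$. Now $\vartheta\circ\hat f=f\circ\vartheta+\oc(\e)$, and the total decrease of $g$ is at most $Cm_-^{3/2}$. Therefore
\[
B_{l+1}\le B_l\sup_{V_l}|g'|+C(\e+m_-^{3/2}).
\]
Going around the cycle gives $B_l\le C(\e+m_-^{3/2})$. So $\vartheta$ is that close to the nondecreasing function $y\mapsto\max_{y'\le y}\vartheta(y')$. The latter is within $\e$ of a circle homeomorphism $\xi$, and we take $K_A=K\circ\xi^{-1}$. This proves (c) and completes the proof of Theorem~\ref{thm:main}. \qed

\section{Computation of the threshold from the response to one stimulus}\label{sec:comp}

Let $c_A$ be the minimum point of $g'$, and let $c_\pm=f^{\pm1}(c_A)$. For $\omega$ away from $\cR_4$ define
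\begin{equation}\label{eq:kappa}
\kappa=-h'(c_A)\,a(c_-)-\frac{h(c_A)\,a'(c_-)}{g'(c_-)}-\frac{h(c_+)\,a'(c_A)}{g'(c_+)} .
\end{equation}

\begin{corollary}\label{cor:first}
Take $N=4$ in Theorem~\ref{thm:main}. For $C$ large, the inequality for $m_N$ can be replaced by $m\ge\kappa\e+C\e^2$ in (a), and by $m\le\kappa\e-C\e^2$ in (b).
\end{corollary}

\begin{proof}
Follow an orbit $(\theta_l,s_l)$, $-N\le l\le N+1$, with $s_{-N}=0$ and $\theta_0=c_A+t$. Along it follow the tangent vector $(\xi_l,\eta_l)$ that starts at $(1,0)$. By \eqref{eq:F},
\[
\xi_{l+1}=\big(g'(\theta_l)+\e h'(\theta_l)s_l\big)\xi_l+\e h(\theta_l)\eta_l+\oc(\e^2),\qquad
\eta_{l+1}=a'(\theta_l)\xi_l+\oc(\e).
\]
Up to errors $\oc(|t|+\e)$ we have $s_0=a(c_-)$, $\eta_0/\xi_0=a'(c_-)/g'(c_-)$ and $\theta_1=c_+$. Two steps of the recursion give
\[
\xi_2=W\big(g'(c_A+t)-\kappa\e+\oc(\e|t|+\e^2)\big),\qquad 1/C\le W\le C .
\]
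For $l\ge2$ we have $\eta_l=\oc(|\xi_l|+\e)$, so $\xi_{l+1}=(g'(\theta_l)+\oc(\e))\xi_l+\oc(\e^2)$. Hence $\xi_{N+1}=(g^{[2N+1]})'(\theta_{-N})$ has the same form as $\xi_2$. Finally $g'(c_A+t)\ge m+t^2/C$, with equality at $t=0$. The minimum of the bracket is therefore $m-\kappa\e+\oc(\e^2)$.
\end{proof}

\subsection{The optimal relaxation time}

If $n=2$, then $\kappa$ is a continuous function of $(A,\omega)$, and we put
\[
\kappa^*=\max_{\omega\in\cB}\kappa(A^*,\omega).
\]

\begin{theorem}\label{thm:time}
Assume \textbf{H1} on $[0,A^*]$, $m>0$ on $[0,A^*)$, and \textbf{H2$^*$}.
\begin{itemize}
\item[(i)] In any dimension, there are $C,\tau_0$ such that $F$ has property $\mathbf P(CA\e)$ whenever $A\in[0,A^*)$, $\tau\ge\tau_0$ and $m(A)\ge C\e$.
\item[(ii)] Let $n=2$. Let $\tau_{min}(A)$ be the infimum of the $\tau_1\ge\tau_0$ such that $F$ has an invariant curve for every $\tau\ge\tau_1$. If $\kappa^*<0$, then $\tau_{min}$ is bounded on $[0,A^*]$. If $\kappa^*>0$, then $\tau_{min}(A^*)=\infty$ and, as $A\uparrow A^*$,
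\[
\frac1\lambda\log\frac{\kappa^*}{m(A)}-T-o(1)\le\tau_{min}(A)\le\frac1\lambda\log\frac{\kappa^*}{m(A)}+o(1).
\]
\item[(iii)] Let $n=2$. If the curve is required to be a $C^1$ submanifold, the corresponding time is at least $\frac2\lambda\log\frac1{m(A)}-C$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Near $A^*$, use Corollary~\ref{cor:first} for $\omega$ near $\cB$, where $\kappa$ is bounded, and Theorem~\ref{thm:main}(c) for the other $\omega$. Away from $A^*$ use Remark~\ref{rem:classical} with $b=0$. For small $A$ we have $S=\oc(A+|\sigma|)$. So $|\sigma|\le CA\e$ on the graph $\Lambda$, which gives the factor $A$.

(ii) Fix $\eta>0$. For $A$ near $A^*$ and $\omega$ near $\cB$ we have $\kappa\le\kappa^*+\eta/2$. As in (i), there is then an invariant curve whenever $\tau$ is large and $m\ge(\kappa^*+\eta)\e$. This proves the upper bound and the case $\kappa^*<0$.

Now let $0<\eta<\kappa^*$, and let $\omega^*\in\cB$ attain the maximum. Suppose that $\tau$ is large, $\tau/T\equiv\omega^*$ and $m\le(\kappa^*-\eta)\e$. Then $m\le(\kappa-\eta/2)\e$ on an interval of fixed length around $\tau$. By Corollary~\ref{cor:first}, there is no invariant curve for some relaxation time within $\eta$ of $\tau$. If $m=0$, such $\tau$ can be arbitrarily large. If $m>0$ is small, there is one with $\tau\ge\lambda^{-1}\log((\kappa^*-\eta)/m)-T$.

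(iii) The equation $\sigma=\e S(c_A,\sigma)$ has a solution $\sigma(\tau)=\oc(\e)$, continuous in $\tau$. By the intermediate value theorem, every interval of large times of length $2T$ contains a $\tau$ for which $(c_A,\sigma(\tau))$ is a fixed point of $F$. Then $\omega=c-g_*(c)+o(1)$, which is away from $\cB$. By Theorem~\ref{thm:main}(c), the only invariant curve is $\Lambda$, and it contains the fixed point.

At this point $DF$ has trace $m+\oc(\e)$ and determinant at least $\e/C_1$, for some $C_1>0$. If $C_1m^2\le\e$ and $\e$ is small, the eigenvalues are not real, so $\Lambda$ is not $C^1$. Such a $\tau$ exists within $2T$ of $\lambda^{-1}\log(1/(C_1m^2))$.
\end{proof}

\subsection{Amplitudes beyond the tangency}

For completeness we treat a fixed amplitude with $m<0$. The mechanism here is classical \cite{NPT,AS,Boy}.

\begin{proposition}\label{prop:beyond}
Fix $A$ satisfying \textbf{H1}. If the degree of $g$ is not $\pm1$, then $F$ has no invariant curve for large $\tau$. Suppose instead that the degree is one, $m<0$, and all critical points of $g$ have finite order. Then there is an open interval of $\omega$ for which, when $\tau$ is large, $F$ has no invariant curve and has positive entropy.
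\end{proposition}

\begin{proof}
On an invariant curve, $F$ is a homeomorphism with the same degree as $g$. This gives the first claim.

For the second, let $f^+(y)=\max_{y'\le y}f(y')$ and $f^-(y)=\min_{y'\ge y}f(y')$. Choose $\omega$ so that $\rho(f^-)$ is irrational, and suppose that $\rho(f^+)=\rho(f^-)$. Let $H^\pm$ be monotone semiconjugacies from $f^\pm$ to the rotation. The periodic function $H^--H^+$ does not decrease along orbits of $f^+$. Its minimum set is thus backward invariant, so $H^+$ maps it onto the circle. This set contains every point that is a whole fibre of $H^+$, and monotonicity then shows that $H^--H^+$ is constant.

Since $f^-\le f\le f^+$, the map $H^+$ also semiconjugates $f$ to the rotation. As $f$ is not injective, some fibre of $H^+$ is a wandering interval of $f$. This is impossible: a smooth circle map whose critical points have finite order has no wandering interval \cite[Chapter IV, Theorem A]{MS}.

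Hence $\rho(f^+-\eta)>\rho(f^-+\eta)$ for some $\eta>0$. For nearby $\omega$ and large $\tau$, the first component of $F$ is within $\eta$ of this $f$. If the projection of an arc contains $[y^-,y^+]$ with $y^+-y^-\ge1$, then that of its image contains $[f^-(y^-)+\eta,\ f^+(y^+)-\eta]$. Starting from length $5$, the $k$-th such interval has length at least
\[
3+k\big(\rho(f^+-\eta)-\rho(f^-+\eta)\big).
\]
So $F$ is stretching, and Lemma~\ref{lem:stretch} applies.
\end{proof}

\section{Examples}\label{sec:ex}

\textbf{A kicked oscillator with shear.}
Take $\dot\varphi=1+\lambda\sigma$, $\dot\sigma=-\lambda\sigma$ on the annulus $\T\times\R$, with the kick $\sigma\mapsto\sigma-\frac A{2\pi}\sin2\pi\varphi$. The phase is $\theta=\varphi+\sigma$, and
\[
g(\theta)=\theta-\tfrac A{2\pi}\sin2\pi\theta,\qquad a(\theta)=-\tfrac A{2\pi}\sin2\pi\theta,\qquad h(\theta)=A\cos2\pi\theta .
\]
Thus $m=1-A$, $A^*=1$ and $c=0$. At $A=1$, formula \eqref{eq:kappa} becomes
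\begin{equation}\label{eq:ex}
\kappa(\omega)=\frac1{1-\cos2\pi\omega}+\frac1{1-\cos\big(2\pi g_*^{-1}(\omega)\big)}-2 .
\end{equation}
The rotation number of $\psi_\omega$ vanishes exactly for $|\omega|\le1/(2\pi)$, so $1/(2\pi)\in\cB$. The function $\kappa$ is even and decreases on $(0,1/2]$. Hence $\kappa^*=\kappa(1/(2\pi))$. This is positive because $\cos1>1/2$; its value is about $0.91$.

So the condition $m\ge C\e$ in Theorem~\ref{thm:time}(i) has the optimal order. Moreover, at $A=1$ the map $g$ is strictly increasing, yet there are arbitrarily large $\tau$ with no invariant curve. The monotonicity hypothesis of \cite{PSH} must therefore be read as $g'\ne0$, which is how it is used in their proof.

\medskip
\noindent\textbf{The same PRC with another ARC.}
Follow the kick by $(\theta,\sigma)\mapsto(\theta,\sigma+A\gamma(\theta))$, with $\gamma$ periodic. This leaves $g$ and $h$ unchanged and replaces $\kappa(\omega)$ by $\kappa(\omega)-\gamma'(-\omega)$. Since $\cB$ misses an interval, we can make $\gamma'$ as large as we like on $-\cB$, and so obtain $\kappa^*<0$. A single lower bound on $\tau$ then works for all $A\in[0,1]$. Thus the PRC alone does not determine whether the curve reaches the tangency.

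\medskip
\noindent\textbf{The dissipative standard map.}
With $y=(1-\e)\sigma/\e$ and $\tilde A=(1-\e)A$, the first example is
\[
\bar y=\e y-\tfrac{\tilde A}{2\pi}\sin2\pi\varphi,\qquad \bar\varphi=\varphi+\omega+\bar y .
\]
For all $\omega$, a $C^1$ invariant graph exists if $\tilde A\le(1-\sqrt\e)^2$ \cite{HLW,KMW}. No invariant graph exists beyond a bound of the form $1+\oc(\e^2)$ \cite{ZZ}.

Our proofs apply unchanged when $\e$ and $\omega$ are independent parameters. For $\tilde A$ near $1$ and $\omega$ near $\cB$, they place the transition at
\[
\tilde A=1-\big(1+\kappa(\omega)\big)\e+\oc(\e^2),
\]
with $\kappa$ given by \eqref{eq:ex}. Below this value the attractor is a $C^1$ curve. Above it no invariant curve has irrational rotation number. As an illustration, the numerical value $\omega\approx0.60666$ at which $\psi_\omega$ has golden mean rotation number gives $1+\kappa\approx0.075$.

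\section{Discussion}\label{sec:disc}

The isochron tangency locates the breakdown of the invariant curve only to leading order. Within a phase-locking interval the curve passes through the tangency, possibly losing its smoothness, and it still carries the PRC. Outside these intervals the breakdown is displaced to $m=\kappa\e+\oc(\e^2)$, which can lie on either side of the tangency.

For a planar oscillator and a fixed amplitude at which $g$ has degree one, the results can be summarized as follows. An invariant curve exists for all large $\tau$ if $m>0$, or at a generic tangency with $\kappa^*<0$. It fails to exist for arbitrarily large $\tau$ at a generic tangency with $\kappa^*>0$, or if $m<0$ and the critical points have finite order.

We have not treated degenerate or simultaneous tangencies, and Theorem~\ref{thm:time}(ii) leaves out $\kappa^*=0$. Also, Theorem~\ref{thm:main} locates the breakdown within a band thinner than any prescribed power of $\e$, but it does not show that the transition inside that band occurs at a single amplitude.

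\begin{thebibliography}{99}

\bibitem{AS} V.~S. Afraimovich and L.~P. Shilnikov. Invariant two-dimensional tori, their breakdown and stochasticity. {\em Amer. Math. Soc. Transl. (2)}, 149:201--212, 1991.

\bibitem{ACHM} D.~G. Aronson, M.~A. Chory, G.~R. Hall, and R.~P. McGehee. Bifurcations from an invariant circle for two-parameter families of maps of the plane: a computer-assisted study. {\em Comm. Math. Phys.}, 83:303--354, 1982.

\bibitem{Boy} P.~L. Boyland. Bifurcations of circle maps: Arnol'd tongues, bistability and rotation intervals. {\em Comm. Math. Phys.}, 106:353--381, 1986.

\bibitem{CF} R.~Calleja and J.-L. Figueras. Collision of invariant bundles of quasi-periodic attractors in the dissipative standard map. {\em Chaos}, 22:033114, 2012.

\bibitem{MS} W.~de Melo and S.~van Strien. {\em One-Dimensional Dynamics}. Springer, 1993.

\bibitem{GY} D.~Gaidashev and M.~Yampolsky. Renormalization of almost commuting pairs. arXiv:1604.00719.

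\bibitem{Guc} J.~Guckenheimer. Isochrons and phaseless sets. {\em J. Math. Biol.}, 1:259--273, 1975.

\bibitem{HLW} Y.~Huang, J.~Li, and L.~Wang. On the sharpness of the $C^1$-norm threshold for perturbations in the normally hyperbolic invariant manifold theorem---a toy model perspective. arXiv:2608.04862.

\bibitem{KMW} D.~Kong, J.~E. Massetti, and L.~Wang. Quantitative persistence and regularity of invariant graphs for dissipative twist maps. arXiv:2610.35068.

\bibitem{NPT} S.~Newhouse, J.~Palis, and F.~Takens. Bifurcations and stability of families of diffeomorphisms. {\em Publ. Math. IH\'ES}, 57:5--71, 1983.

\bibitem{NS} K.~Nipp and D.~Stoffer. {\em Invariant Manifolds in Discrete and Continuous Dynamical Systems}. EMS Tracts in Mathematics 21, 2013.

\bibitem{ORSS} S.~Ostlund, D.~Rand, J.~Sethna, and E.~Siggia. Universal properties of the transition from quasi-periodicity to chaos in dissipative systems. {\em Physica D}, 8:303--342, 1983.

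\bibitem{PSH} A.~P\'erez-Cervera, T.~M-Seara, and G.~Huguet. A geometric approach to Phase Response Curves and its numerical computation through the parameterization method. arXiv:1809.07318.

\bibitem{SST} A.~Shilnikov, L.~Shilnikov, and D.~Turaev. On some mathematical topics in classical synchronization. A tutorial. {\em Int. J. Bifurcation and Chaos}, 14:2143--2160, 2004.

\bibitem{WY} Q.~Wang and L.-S. Young. From invariant curves to strange attractors. {\em Comm. Math. Phys.}, 225:275--304, 2002.

\bibitem{ZZ} J.~Zhang and R.~Zhou. The breakdown of invariant graphs for dissipative standard maps. arXiv:2611.40312.

\end{thebibliography}

\end{document}
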